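\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rdown}[1]{\lfloor #1\rfloor}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Inversion of adjunction for quasi-$F$-regularity}
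\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove inversion of adjunction for quasi-$F$-regularity along anti-nef divisors, with no Cohen-Macaulay or $\Q$-factoriality assumption, and show that anti-nefness cannot be dropped in any characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Inversion of adjunction deduces a property of a scheme $X$ from the same property of a divisor $S\subseteq X$. For $F$-splitting and $F$-regularity it holds in great generality \cite{Sch09,Das15}. Quasi-$F$-splitting, the Witt vector variant defined by Yobuko \cite{Yob19}, behaves differently. A hypersurface singularity may fail to be quasi-$F$-split although a hyperplane section of it is quasi-$F$-split \cite[Example 7.7]{KTY22}, or even quasi-$F$-regular \cite{Yos25}. Some assumption on the singularities of $X$ is therefore unavoidable.

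A positive result for semiample $-S$ was obtained in \cite[Theorem D]{KTT1}. Tanaka, Witaszek, and Yobuko \cite{TWY} then introduced quasi-$F$-regularity and quasi-$+$-regularity, and proved inversion of adjunction for the latter in the following situation.

\begin{setting}\label{s-intro}
Let $R$ be an $F$-finite Noetherian local domain of characteristic $p>0$ (see Subsection \ref{ss-notation}). Let $X$ be a normal integral scheme, projective over $R$, with $H^0(X,\cO_X)=R$. Let $S$ be a prime divisor with normalisation $T$. Let $B$ be a $\Q$-divisor such that $S\not\subseteq\Supp B$, $\rdown{B}=0$, and $\{p^iB\}\le B$ for all $i\ge0$; for example, $B$ may have standard coefficients. Assume that $-(K_X+S+B)$ is ample, and define the different $B_T$ by $K_T+B_T=(K_X+S+B)|_T$.
\end{setting}

Their result \cite[Theorem 1.9, Corollary 6.9]{TWY} says that $(X,S+B)$ is purely globally quasi-$+$-regular under three groups of assumptions:
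\begin{itemize}
\item $X$ is $\Q$-factorial, $(X,S+B)$ is plt, $S$ is normal, and all divisorial sheaves on $X$ and on $S$ are Cohen-Macaulay;
\item $-S$ is semiample and $(X,B)$ is locally quasi-$+$-regular;
\item $(T,B_T)$ is globally quasi-$+$-regular.
\end{itemize}
We remove the first group, weaken the second, and strengthen the conclusion. The only obstruction to inversion of adjunction turns out to be $p$-torsion in one local cohomology module.

\begin{theorem}[Theorem \ref{t-main}]\label{t-intro}
In Setting \ref{s-intro}, assume that $-S$ is $\Q$-Cartier and nef, and that $(T,B_T)$ is globally quasi-$+$-regular. Set $d:=\dim X$. Then the following are equivalent.
\begin{enumerate}
\item $(X,S+B)$ is purely globally quasi-$+$-regular.
\item $(X,tS+B)$ is globally quasi-$F$-regular for every rational $0\le t<1$.
\item $(X,B)$ is locally quasi-$+$-regular.
\item $\varprojlim_nH^d_x(W_n\cO_X(K_X+B))$ has no $p$-torsion for every closed point $x\in X$.
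\end{enumerate}
These conditions imply that $S$ is normal. If $\cO_X(p^i(K_X+B))$ is Cohen-Macaulay for every $i\ge0$, then they are also equivalent to:
\begin{enumerate}
\item[(5)] $(X,B)$ is locally quasi-$F$-split.
\end{enumerate}
\end{theorem}

Thus, under the Cohen-Macaulay assumptions of \cite{TWY}, local quasi-$F$-splitting already gives global quasi-$F$-regularity. Without a depth assumption, (5) does not imply the other conditions (Example \ref{e-Totaro}).

The affine case $X=\Spec R$ is allowed. There the closest earlier result is due to Kawakami, Takagi, and Yoshikawa \cite[Theorem B(2)]{KTY26}: if $R$ is quasi-$F$-injective and $R/f$ is quasi-$F$-rational, then $R$ is quasi-$F$-rational. This gives the implication $(5)\Rightarrow(3)$ when $R$ is Gorenstein, $S$ is Cartier, and $B=0$. Theorem \ref{t-intro} allows a boundary, a $\Q$-Cartier divisor $S$, and rings which are neither Gorenstein nor Cohen-Macaulay. A variant of inversion of adjunction for simple normal crossing divisors is in \cite[Section 6]{STY26}.

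For $F$-regularity no condition on the sign of $S$ is needed, and one might hope to remove it here too. This is impossible, already on surfaces.

\begin{theorem}[Theorem \ref{t-examples}]\label{t-intro-ex}
Over every algebraically closed field of characteristic $p>0$, there is a projective plt surface pair $(X,S+B)$ as in Setting \ref{s-intro} such that $S$ is ample, $(S,B_S)$ is globally quasi-$+$-regular, and $(X,B)$ is locally quasi-$+$-regular, but $(X,B)$ is not quasi-$F$-split. If $p\le5$, then one can take $B=0$.
\end{theorem}

These pairs satisfy every assumption of \cite[Corollary 6.9]{TWY} except the semiampleness of $-S$. The bound $p\le5$ is optimal, because klt del Pezzo surfaces are quasi-$F$-split for $p>5$ \cite[Theorem B]{KTT1}. Klt del Pezzo surfaces which are not quasi-$F$-split are known for $p\le5$, from the failure of Kawamata-Viehweg vanishing \cite{CT19,Ber21,ABL22}. We do not claim that our surfaces with $B=0$ differ from these.

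Our proof works with the kernel $N(D)$ of the map from the top cohomology of $W\cO_X(D)$ to that of the absolute integral closure $X^+$. All the vanishing we need takes place on $X^+$, as in the lifting theorem of \cite{BMP}, so that $X$ need not be Cohen-Macaulay. The descending induction on the power of $p$ comes from \cite{KTT1,TWY}. Inverse limits of Witt local cohomology are used in a similar way in \cite{KTT3,KTY26}. In the local step we adapt Sharp's maximal graded annihilators \cite{Sha07} to Witt vectors, and borrow from \cite{KTT3} the observation that $[c]^2$ kills a module whose reduction modulo $V$ is killed by $c$.

\subsection{Future directions}
We do not know whether the condition $\{p^iB\}\le B$, inherited from \cite{TWY}, can be removed. Nor have we constructed a higher-dimensional example as in Theorem \ref{t-intro-ex} with $B=0$ and $p>5$.

\section{Preliminaries}

\subsection{Notation}\label{ss-notation}
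\begin{enumerate}
\item As in \cite[Setting 2.12]{TWY}, $(R,\m)$ is an $F$-finite Noetherian local domain of characteristic $p>0$ such that every $W_nR$ is excellent and has a dualising complex. The scheme $X$ is normal, integral, projective over $R$, and of dimension $d$. Ample and nef divisors are $\Q$-Cartier, and positivity is relative to $R$. If $X=\Spec R$, then every $\Q$-Cartier $\Q$-divisor is ample.
\item For a $\Q$-divisor $D$, the sheaf $W_n\cO_X(D)$ consists of the Witt vectors $(a_0,\dots,a_{n-1})$ with $a_i\in\cO_X(p^iD)$. For a prime divisor $S$, the subsheaf $W_n\cI_S(D)$ is given by $a_i\in\cO_X(p^iD-S)$.
\item $H^i_\m(X,-)$ is cohomology with support in the closed fibre. On a coherent $W_n\cO_X$-module $\cF$ it is Artinian, and it vanishes for $i>\dim\Supp\cF$. The Matlis dual of $H^d_\m(X,\cF)$ is the completion of $\Hom(\cF,W_n\omega_X)$ \cite[Lemma 2.9]{TWY}. Inverse limits are exact on systems of Artinian modules, by the Mittag-Leffler condition.
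\item A \emph{finite cover} is a finite surjective morphism $f\colon Y\to X$ from a normal integral scheme. Frobenius is an example, and $X^+$ is the limit of all finite covers. We often omit $f^*$. Every $\Q$-Cartier $\Q$-divisor becomes Cartier on some finite cover.
\end{enumerate}

\subsection{Finite covers}
We use the following two results. The second is stated in its Matlis dual form.

\begin{theorem}[{\cite[Corollary 3.7]{BMP}}]\label{t-vanishing}
If $-D$ is an ample $\Q$-divisor, then $H^i_\m(X^+,\cO_{X^+}(D))=0$ for $i<d$. Hence the same holds for $W_n\cO_{X^+}(D)$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 8.4]{TWY}}]\label{t-one-cover}
Let $A$ be an ample and $A'$ a nef $\Q$-divisor. There is a finite cover $Y\to X$ with the following property. If $D=-(rA+kA')$ for integers $r\ge1$ and $k\ge0$, then every class in $H^d_\m(X,\cO_X(D))$ which dies on some finite cover dies on $Y$.
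\end{theorem}

\subsection{Definitions via local cohomology}\label{ss-def}
For a $\Q$-divisor $D$, set
\[
H_n(D):=H^d_\m(X,W_n\cO_X(D)),\qquad H(D):=\varprojlim_nH_n(D).
\]
We have maps $F\colon H(D)\to H(pD)$ and $V\colon H(pD)\to H(D)$ with $FV=p$ and $VF=p$, and an exact sequence
\begin{multline}\label{e-V}
\varprojlim_nH^{d-1}_\m(X,W_n\cO_X(D))\to H^{d-1}_\m(X,\cO_X(D))\\
\to H(pD)\xrightarrow{V}H(D)\to H_1(D)\to0.
\end{multline}
A bar denotes the image in $H_1(D)$ of an element or a submodule. As $V^jH(p^jD)$ maps to zero in $H_j(D)$, we have $\bigcap_jV^jH(p^jD)=0$, and every series $\sum_jV^j\xi_j$ converges. A rational function $\varphi\ne0$ with $\dv\varphi+D'-D\ge0$ induces a map $[\varphi]\colon H(D)\to H(D')$. It satisfies $F[\varphi]=[\varphi^p]F$ and $[\varphi]V=V[\varphi^p]$.

For a finite cover $f\colon Y\to X$, let $N_n^f(D)$ be the kernel of the map $H_n(D)\to H^d_\m(Y,W_n\cO_Y(D))$. Set
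\[
N_n(D):=\bigcup_fN_n^f(D),\qquad N(D):=\varprojlim_nN_n(D).
\]
These submodules are preserved by $F$, $V$, and $[\varphi]$. Since they are Artinian, $\ol{N}(D)=\ol{N}_n(D)$ for $n\gg0$. Replacing $W_n\cO_X$ and $W_n\cO_Y$ by $W_n\cI_S$ and $W_n\cI_{S_Y}$, where $S_Y$ is a prime divisor over $S$, we obtain $N^S_n(D)$ and $N^S(D)$.

The sheaf $Q^f_{X,D,n}$ of \cite[Definition 4.6]{TWY} is the pushout of
\[
\cO_X(D)\leftarrow W_n\cO_X(D)\to f_*W_n\cO_Y(D).
\]
Since $H^d_\m$ is right exact, the kernel of $H_1(D)\to H^d_\m(X,Q^f_{X,D,n})$ is $\ol{N}{}^f_n(D)$. By Matlis duality (cf.\ \cite[Lemma 3.10]{TWY}), the definitions of \cite{TWY} therefore read as follows, where $\rdown{\Delta}=0$.
\begin{itemize}
\item $(X,\Delta)$ is \emph{$n$-quasi-$F^e$-split} if $\ol{N}{}^{F^e}_n(K_X+\Delta)=0$. It is \emph{quasi-$F$-split} if this holds for $e=1$ and some $n$. Equivalently, $\bar\xi=0$ for every $\xi\in H(K_X+\Delta)$ with $F\xi=0$.
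\item $(X,\Delta)$ is \emph{globally quasi-$F$-regular} if there is an $n$ such that, for every effective divisor $E$, some $(X,\Delta+\epsilon E)$ with $\epsilon>0$ is $n$-quasi-$F^e$-split for all $e$.
\item $(X,\Delta)$ is \emph{globally quasi-$+$-regular} if $\ol{N}(K_X+\Delta)=0$.
\item $(X,S+B)$ is \emph{purely globally quasi-$+$-regular} if $\ol{N}{}^S(K_X+S+B)=0$.
\end{itemize}
The first three properties survive when we decrease $\Delta$. They also pass to open subsets and to local rings, since every finite cover of these extends to $X$. A property holds \emph{locally} if it holds on an open cover. Global quasi-$F$-regularity implies global quasi-$+$-regularity \cite[Proposition 4.9]{TWY}. For a closed point $x\in X$, we write $H_x$ and $N_x$ for the modules attached to $\Spec\cO_{X,x}$.

\section{Top Witt cohomology}

\subsection{Basic properties}

\begin{lemma}\label{l-sat}
Assume that $-D$ is ample.
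\begin{enumerate}
\item If $\eta\in H_{n-1}(pD)$ and $V\eta\in N_n(D)$, then $\eta\in N_{n-1}(pD)$. Hence every $\xi\in N(D)$ with $\bar\xi=0$ lies in $VN(pD)$.
\item If $\ol{N}(p^iD)=0$ for all $i\ge0$, then $N(D)=0$.
\item The kernel of $V\colon H(pD)\to H(D)$ lies in $N(pD)$, and the kernel of $p$ on $H(D)$ lies in $N(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{t-vanishing}, $V\colon H^d_\m(X^+,W_{n-1}\cO_{X^+}(pD))\to H^d_\m(X^+,W_n\cO_{X^+}(D))$ is injective. This gives (1) and the first part of (3). In (2) we get $N(D)\subseteq\bigcap_jV^jH(p^jD)=0$. Finally, if $VF\xi=0$, then $F\xi\in N(pD)$. As Frobenius is a finite cover, $\xi\in N(D)$.
\end{proof}

\begin{lemma}\label{l-sep}
Assume that $\rdown{\Delta}=0$ and $\{p^iD\}\le\Delta$ for all $i\ge0$.
\begin{enumerate}
\item Every non-zero $\varphi\in H^0(X,\cO_X(K_X-\rdown{D}))$ induces a map $[\varphi]\colon H(D)\to H(K_X+\Delta)$. A class in $H_1(D)$ killed by all such $\varphi$ is zero.
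\item If $(X,\Delta)$ is globally quasi-$+$-regular and $-D$ is ample, then $N(D)=0$.
\item If $H(K_X+\Delta)$ has no $p$-torsion, then neither has $H(D)$.
\item If $(X,\Delta)$ is quasi-$F$-split and $H^{d-1}_\m(X,\cO_X(p^iD))=0$ for all $i\ge0$, then $H(D)$ has no $p$-torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\dv\varphi+K_X+\Delta-D\ge\Delta-\{D\}\ge0$. The second assertion is Matlis duality. Note that (1) applies to each $p^iD$.

(2) By (1), $\ol{N}(p^iD)=0$ for all $i$. Apply Lemma \ref{l-sat}(2).

(3) Let $\xi\in H(D)$ be killed by a power of $p$. Then $[\varphi]\xi=0$ for all $\varphi$, so $\bar\xi=0$ and $\xi=V\eta$. Since $p\eta=F\xi$, the class $\eta$ is also killed by a power of $p$. Repeating the argument, we get $\xi\in\bigcap_jV^jH(p^jD)=0$.

(4) By \eqref{e-V}, each $V\colon H(p^{i+1}D)\to H(p^iD)$ is injective. Suppose that $\xi\in H(D)$ satisfies $F\xi=0$. Then $F[\varphi]\xi=0$, so $\varphi\bar\xi=0$ for all $\varphi$, and hence $\xi=V\eta$. From $VF\eta=F\xi=0$ we get $F\eta=0$. Repeating the argument, we get $\xi=0$. Thus $p=VF$ is injective.
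\end{proof}

The next lemma is a form of \cite[Proposition 4.12]{TWY}. We include its short proof.

\begin{lemma}\label{l-one-cover}
Let $A$ be ample and $A'$ nef. For every $n$ there is a finite cover $f$ such that $N_n(D)=N_n^f(D)$ for all $D=-(rA+kA')$ with integers $r\ge1$ and $k\ge0$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $X$ at once. Take $Y\to X$ as in Theorem \ref{t-one-cover}, which settles the case $n=1$. Let $Z\to Y$ be the cover which works for $Y$ and $n-1$. The pullback to $Y$ of a class in $N_n(D)$ has the form $V\eta$. By Lemma \ref{l-sat}(1) on $Y$, the class $\eta$ dies on some finite cover, and hence on $Z$.
\end{proof}

\subsection{Log Fano pairs}
The following is a projective counterpart of \cite[Theorem E]{KTT3}.

\begin{proposition}\label{p-Fano}
If $(X,\Delta)$ is globally quasi-$+$-regular and $-(K_X+\Delta)$ is ample, then $(X,\Delta)$ is globally quasi-$F$-regular.
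\end{proposition}

\begin{proof}
Let $E$ be an effective Cartier divisor and let $-D$ be ample. We claim:
\begin{itemize}
\item[$(*)$] if $\xi\in H_n(D)$ maps into $N_n(D+\epsilon E)$ for every $\epsilon\in\Q_{>0}$, then $\xi\in N_n(D)$.
\end{itemize}
Granting this, take $D=K_X+\Delta$ and $n$ with $\ol{N}_n(D)=0$. For small $\epsilon$ we have $H_n(D+\epsilon E)=H_n(D)$. This module is Artinian, so $(*)$ gives $N_n(D+\epsilon E)=N_n(D)$ for small $\epsilon$. Then $(X,\Delta+\epsilon E)$ is $n$-quasi-$F^e$-split for all $e$. As every effective divisor is dominated by an effective Cartier divisor, the proposition follows.

We first prove $(*)$ for $n=1$. Membership in $N_1$ can be tested on a finite cover, so we may assume that $L:=-D$ is Cartier. For an effective $\Q$-Cartier $\Q$-divisor $\Gamma$, the parameter test module $\tau(\omega_X,\Gamma)$ is the smallest among the images of the trace maps $f_*\cO_Y(K_Y-\rdown{f^*\Gamma})\to\omega_X$ of finite covers \cite[Proposition 4.2, Theorem 4.6]{BST15}. By right continuity of test modules (cf.\ \cite{BSTZ10}), we can fix $\delta>0$ with $\rdown{\delta E}=0$ and $\tau(\omega_X,\delta E)=\tau(\omega_X)=:\tau$.

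Let $U_m\subseteq H_1(-mL)$ be the annihilator of $H^0(X,\tau\otimes\cO_X(mL))$. Taking a cover whose trace has image $\tau$, we see that $U_m\subseteq N_1(-mL)$. By Theorem \ref{t-one-cover}, applied to $A=m_0L-\delta E$ with $m_0\gg0$ and to $A'=L$, a single cover computes $N_1(-mL+\delta E)$ for all $m\ge m_0$. The image of its trace contains $\tau$. Serre vanishing for the kernel of this trace gives $N_1(-mL+\delta E)\subseteq U_m$ for $m\gg0$. For $m=p^e\gg0$, we obtain $F^e\xi\in N_1(-p^eL)$, so $\xi\in N_1(D)$.

For $n>1$, the case $n=1$ provides a finite cover $Y$ on which $\xi=V\eta$. Since $-(D+\epsilon E)$ is ample for small $\epsilon$, Lemma \ref{l-sat}(1) shows that $\eta$ satisfies the assumption of $(*)$ for $Y$, $pD$, and $n-1$. By induction, $\eta$ dies on a finite cover, and so does $\xi$.
\end{proof}

\section{Inversion of adjunction}

Throughout this section we work in the following setting.

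\begin{setting}\label{s-main}
In Setting \ref{s-intro}, assume that $S$ is $\Q$-Cartier and that $(T,B_T)$ is globally quasi-$+$-regular. In particular, $\rdown{B_T}=0$. Let $\nu\colon T\to X$ be the induced morphism, and choose $K_X$ so that $S\not\subseteq\Supp(K_X+S)$.
\end{setting}

We call a $\Q$-divisor $D$ \emph{admissible} if it is $\Q$-Cartier and $\{p^iD\}\le B$ for all $i\ge0$. The divisor $K_X+B$ is admissible, and if $D$ is admissible, then so are $pD$ and $D\pm S$. Adding a principal divisor to $D$ changes our modules only by an isomorphism. So whenever we form $D_T:=D|_T$, we may and do assume that $S\not\subseteq\Supp D$.

We write $s\colon H(D)\to H(D+S)$ for the natural map $[1]$. It satisfies $sV=Vs^p$.

\subsection{Restriction to the divisor}

\begin{lemma}\label{l-res}
If $D$ is admissible, then $\{p^iD_T\}\le B_T$ for all $i\ge0$, and restriction of functions induces isomorphisms
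\[
H^{d-1}_\m\big(X,W_n\cO_X(D)/W_n\cI_S(D)\big)\simeq H^{d-1}_\m(T,W_n\cO_T(D_T)).
\]
\end{lemma}

\begin{proof}
Restriction embeds $\cF:=\cO_X(D)/\cO_X(D-S)$ in $\nu_*\cO_T(D_T)$. Localise at a codimension one point of $S$. There $X$ is a normal surface, so $\cO_X(D)$ is Cohen-Macaulay. Hence the residue map
\[
\cO_X(K_X+S-\rdown{D})\to\mathcal{E}xt^1(\cF,\omega_X)=\mathcal{H}om(\cF,\omega_S)
\]
is surjective. By the definition of $K_T$, this map is given by restriction of functions. Since $K_X+S-\rdown{D}\le K_X+S+B-D$, and the right hand side is $\Q$-Cartier, we get
\[
\nu_*\cO_T(K_T-\rdown{D_T})\subseteq\mathcal{H}om(\cF,\omega_S)\subseteq\nu_*\cO_T(K_T+B_T-D_T).
\]
The first inclusion is dual to $\cF\subseteq\nu_*\cO_T(D_T)$. Comparing the outer terms gives $\{D_T\}\le B_T$. As $\rdown{B_T}=0$, the outer terms are then equal. By duality on the one-dimensional scheme $S$, we have $\cF=\nu_*\cO_T(D_T)$ at our point.

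Apply this to each $p^iD$. It follows that $W_n\cO_X(D)/W_n\cI_S(D)\to\nu_*W_n\cO_T(D_T)$ is injective and that its cokernel has support of dimension at most $d-3$.
\end{proof}

\begin{lemma}\label{l-key}
Let $D$ be admissible with $-D$ ample.
\begin{enumerate}
\item The map $\varprojlim_nH^{d-1}_\m(X,W_n\cO_X(D))\to\varprojlim_nH^{d-1}_\m(T,W_n\cO_T(D_T))$ is zero.
\item The map $N^S(D)\to N(D)$ is injective.
\item If $\xi\in N(D-S)$ and $s\xi=0$, then $\bar\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an irreducible component of the preimage of $S$ in $X^+$. All choices are conjugate over $X$. With its reduced structure this component is absolutely integrally closed, so it is $T^+$. The divisor $D$ is Cartier on $X^+$. By Lemma \ref{l-res} and Theorem \ref{t-vanishing}, we have a commutative diagram with exact rows:
\[
\begin{CD}
H^{d-1}_\m(W_n\cO_X(D)) @>>> H^{d-1}_\m(W_n\cO_T(D_T)) @>\delta>> H^d_\m(W_n\cI_S(D))\\
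@VVV @VV\alpha_nV @VVV\\
0 @>>> H^{d-1}_\m(W_n\cO_{T^+}(D_T)) @>>> H^d_\m(W_n\cI_{T^+}(D)).
\end{CD}
\]
The map $\varprojlim_n\alpha_n$ is injective, by Lemma \ref{l-res} and Lemma \ref{l-sep}(2) applied to $(T,B_T)$. This proves (1).

The top row continues with the map to $H_n(D)$, and stays exact in the limit. So a class in $N^S(D)$ which dies in $H(D)$ has the form $\delta\eta$. The diagram shows that $\eta$ is killed by $\varprojlim_n\alpha_n$, and hence $\eta=0$. This proves (2).

The inclusion $W_n\cO_X(D-S)\subseteq W_n\cI_S(D)$ and its analogues on finite covers factor $s$ as $N(D-S)\to N^S(D)\to N(D)$. For $n=1$ this inclusion is an equality. Thus (3) follows from (2).
\end{proof}

\begin{lemma}\label{l-dies}
For every $\Q$-divisor $D$, each class in $H_1(D)$ dies in $H_1(D+kS)$ for $k\gg0$.
\end{lemma}

\begin{proof}
The scheme $\widehat X:=X\times_R\widehat R$ is normal and connected, hence integral, and $S$ pulls back to a non-zero effective divisor on it. The Matlis annihilator of the submodule of classes which eventually die is $\bigcap_kH^0(\widehat X,\cO_{\widehat X}(K_X-\rdown{D}-kS))=0$.
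\end{proof}

\subsection{The local case}

\begin{theorem}\label{t-local}
In Setting \ref{s-main}, assume that $X=\Spec R$ and that $H(K_X+B)$ has no $p$-torsion. Then $N(D)=0$ for every admissible $D$.
\end{theorem}

\begin{proof}
In this proof, $D$ and $D'$ denote admissible divisors, and $D_0:=K_X+B$. By Lemma \ref{l-sep}(3), $p$ and $F$ are injective on every $H(D)$.

Completion changes neither $H_n(D)$ nor its analogue on a given finite cover, and it preserves normality. Hence $H(D)$ is a $W(\widehat R)$-module. Moreover, $[\varphi]\colon H(D)\to H(D')$ is defined, and preserves $N$, for every non-zero $\varphi\in\operatorname{Frac}\widehat R$ such that
\[
\Gamma(\varphi,D,D'):=\dv\varphi+D'-D
\]
is effective on $\widehat X=\Spec\widehat R$. Suppose, for a contradiction, that some $N(D)$ is non-zero.

\medskip\noindent\textbf{Step 1.} \emph{A prime ideal $\fp$ and submodules $M(D)\subseteq N(D)$.}

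For $\xi\in N(D)$, set
\[
I(\xi):=\{c\in\widehat R\mid[c]F^e\xi=0\text{ for all }e\ge0\}.
\]
This is an ideal. Indeed, $J:=\{w\in W(\widehat R)\mid wF^e\xi=0\text{ for all }e\}$ is a $V$-adically closed ideal, and it is $V$-stable because $V(w)F^e\xi=V(wF^{e+1}\xi)$. Let $\mathfrak a=(a,b)$ with $[a],[b]\in J$. Every element of $W(\mathfrak a)$ is congruent to some $[a'a]+[b'b]$ modulo $VW(\mathfrak a)$. By iteration $W(\mathfrak a)\subseteq J$, so $[a+b]\in J$.

Let $\fp$ be maximal among the ideals $I(\xi)$, as $D$ and $0\ne\xi\in N(D)$ vary. Set
\[
M(D):=\{\xi\in N(D)\mid I(\xi)\supseteq\fp\}.
\]
Then $I(\xi)=\fp$ for every non-zero $\xi\in M(D)$. The $M(D)$ are closed subgroups, and they are preserved by $F$, $V$, and all $[\varphi]$.

The ideal $\fp$ is prime. Indeed, let $ab\in\fp$ and $b\notin\fp$, and take $0\ne\xi\in M(D)$. Then $\eta:=[b]F^e\xi$ is non-zero for some $e$, and $a\in I(\eta)=\fp$.

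We also have
\begin{equation}\label{e-Msat}
\xi\in M(D),\ \bar\xi=0\quad\Longrightarrow\quad\xi\in VM(pD).
\end{equation}
Indeed, $\xi=V\eta$ with $\eta\in N(pD)$ by Lemma \ref{l-sat}(1). For $c\in\fp$ we have $p[c]F^e\eta=[c]F^{e+1}\xi=0$, so $[c]F^e\eta=0$. By \eqref{e-Msat}, some $\ol{M}(D)$ is non-zero.

\medskip\noindent\textbf{Step 2.} \emph{If $c\in\widehat R$ kills $\ol{M}(D_0)$, then $c\in\fp$.}

By Lemma \ref{l-sep}(1), $c$ kills every $\ol{M}(D)$. Then \eqref{e-Msat} gives
\[
[c]^2M(D)\subseteq[c]VM(pD)=V[c]^pM(pD)\subseteq V[c]^2M(pD).
\]
Iterating, we get $[c]^2M(D)=0$ for all $D$. For $\xi\in M(D)$ it follows that $F([c]\xi)=[c]^pF\xi=0$, so $[c]\xi=0$. Thus $[c]$ kills every $M(D)$, and $c\in\fp$.

\medskip\noindent\textbf{Step 3.} \emph{Assume that $\Gamma:=\Gamma(\varphi,D,D')$ is effective.}
\begin{itemize}
\item[(a)] \emph{If $\fp\in\Supp\Gamma$, then $[\varphi]M(D)=0$.}
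\item[(b)] \emph{If $\fp\notin\Supp\Gamma$ and $D'=D_0$, then $\varphi\ol{M}(D)\ne0$.}
\end{itemize}

Write $r\Gamma=\dv g$ with $g\in\widehat R$ and $r\ge1$. In (a) we have $g\in\fp$. For $p^e\ge r$, the map $[\varphi^{p^e}/g]\colon H(p^eD)\to H(p^eD')$ is defined, since its divisor $(p^e-r)\Gamma$ is effective. So for $\xi\in M(D)$,
\[
F^e[\varphi]\xi=[\varphi^{p^e}/g]\,[g]F^e\xi=0,
\]
and hence $[\varphi]\xi=0$. In (b), the map $[g/\varphi]\colon H(D_0)\to H(D)$ is defined, since its divisor is $(r-1)\Gamma$. So $\varphi\ol{M}(D)\supseteq g\ol{M}(D_0)$, which is non-zero by Step 2.

\medskip\noindent\textbf{Step 4.} \emph{Conclusion.}

If $\fp$ lies on the pullback of $S$, then Step 3(a) with $\varphi=1$ gives $sM(D)=0$. By Lemma \ref{l-key}(3), every $\ol{M}(D)$ is zero, which is a contradiction. So $\fp$ does not lie on the pullback of $S$.

Take a non-zero $\varphi\in\cO_{\widehat X}(K_X-\rdown{D}-S)$. We have
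\[
\Gamma(\varphi,D,D_0)=\Gamma(\varphi,D+S,D_0)+S.
\]
By Step 3, $\varphi$ kills $s\ol{M}(D)$ if and only if it kills $\ol{M}(D+S)$. By Matlis duality, $s\ol{M}(D)=\ol{M}(D+S)$ for every $D$.

It follows that $s^k\colon M(D)\to M(D+kS)$ is surjective for all $D$ and $k\ge1$. Indeed, given $\zeta_0$ in the target, \eqref{e-Msat} allows us to write successively $\zeta_j=s^{p^jk}\xi_j+V\zeta_{j+1}$ with $\xi_j\in M(p^jD)$ and $\zeta_{j+1}\in M(p^{j+1}(D+kS))$. Then $\zeta_0=s^k\sum_jV^j\xi_j$.

By Lemma \ref{l-dies}, there are $D$ and $\xi\in M(D)$ such that $\bar\xi\ne0$ and $s\bar\xi=0$. Then $s\xi=V\zeta$ with $\zeta\in M(pD+pS)$, and $\zeta=s^p\eta$ with $\eta\in M(pD)$. The class $\xi-V\eta\in N(D)$ is killed by $s$ and has non-zero reduction. This contradicts Lemma \ref{l-key}(3).
\end{proof}

\subsection{The global case}
Set $A:=-(K_X+S+B)$ and $D_{i,k}:=-p^iA+kS$ for $i,k\ge0$. These divisors are admissible, and $pD_{i,k}=D_{i+1,pk}$. If $-S$ is nef, then each $-D_{i,k}$ is ample.

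\begin{lemma}\label{l-Serre}
Assume that $-S$ is nef and that $N_x(D_{i,k})=0$ for all $i,k\ge0$ and all closed points $x\in X$. Then there is an $i_0$ such that $N(D_{i,k})=0$ for all $i\ge i_0$ and $k\ge0$.
\end{lemma}

\begin{proof}
Consider the divisors $D=-rA+kS$ with $r\ge1$ and $k\ge0$. They fall into finitely many classes modulo $\ell A$ and $\ell S$, where $\ell>0$ is chosen to make these two divisors Cartier. For each $n$, take $f_n$ as in Lemma \ref{l-one-cover} with $A'=-S$. Let $\cT_n(D)$ be the image of
\[
\psi_n(D)\colon\mathcal{H}om(Q^{f_n}_{X,D,n},W_n\omega_X)\to\cO_X(K_X-\rdown{D}).
\]
By duality, $\ol{N}_n(D)$ is the annihilator of the image of $H^0(\psi_n(D))$.

Within one class, the maps $\psi_n(D)$ are twists of each other by invertible sheaves. Filter the kernel of $\psi_n(D)$ by coherent $\cO_X$-modules and apply Fujita vanishing \cite[Theorem 1.5]{Kee03}. We obtain $r_n$ such that
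\begin{equation}\label{e-Fujita}
\operatorname{Im}H^0(\psi_n(D))=H^0(X,\cT_n(D))\qquad\text{for }r\ge r_n\text{ and }k\ge0.
\end{equation}
For fixed $k$ and $r\gg0$, the sheaf $\cT_n(D)$ is globally generated. So the inclusion $\ol{N}_{n+1}(D)\subseteq\ol{N}_n(D)$ gives $\cT_n(D)\subseteq\cT_{n+1}(D)$ for some, and hence for every, $D$ in each class.

For a closed point $x$, we have $\ol{N}_{x,n}(D_{i,k})=0$ for some $n$. By local duality, $\psi_n(D_{i,k})$ is then surjective at $x$. Since $X$ is Noetherian and there are finitely many classes, a single $n$ makes all the $\psi_n(D_{i,k})$ surjective. By \eqref{e-Fujita}, $\ol{N}_n(D_{i,k})=0$ whenever $p^i\ge r_n$. Now apply Lemma \ref{l-sat}(2).
\end{proof}

\begin{theorem}\label{t-main}
In Setting \ref{s-main}, assume that $-S$ is nef. Then conditions {\rm(1)--(4)} of Theorem \ref{t-intro} are equivalent, and they imply that $S$ is normal. If $H^{d-1}_x(\cO_X(p^i(K_X+B)))=0$ for all $i\ge0$ and all closed points $x$, then they are equivalent to {\rm(5)}.
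\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. For $0\le t<1$, we have $W_n\cO_X(K_X+tS+B)\subseteq W_n\cI_S(K_X+S+B)$, and likewise on finite covers. For $n=1$ this is an equality on $X$. Hence $(X,tS+B)$ is globally quasi-$+$-regular. For $t$ close to $1$, the divisor $-(K_X+tS+B)$ is ample, so Proposition \ref{p-Fano} applies. The assertion for smaller $t$ follows.

$(2)\Rightarrow(3)$ is \cite[Proposition 4.9]{TWY}.

$(3)\Rightarrow(4)$. By Lemma \ref{l-sep}(2), $N_x(K_X+B)=0$. Apply Lemma \ref{l-sat}(3).

$(4)\Rightarrow(1)$. The closed fibre is connected and meets $S$. It is contained in $S$, as otherwise it would contain a curve having positive intersection with $S$. So Setting \ref{s-main} holds for $\Spec\cO_{X,x}$ at every closed point $x$. By Theorem \ref{t-local} and Lemma \ref{l-Serre}, we have $N(D_{i,k})=0$ for $i\ge i_0$ and $k\ge0$.

We extend this to all $i\ge0$ by descending induction. Assume that it holds for $i+1$. By Lemma \ref{l-sat}(1), $N(D_{i,k})$ injects into $H_1(D_{i,k})$ for every $k\ge0$. Hence $s\colon N(D_{i,k})\to N(D_{i,k+1})$ is injective, by Lemma \ref{l-key}(3). A non-zero $\xi\in N(D_{i,k})$ would therefore satisfy $s^j\bar\xi\ne0$ for all $j$, contrary to Lemma \ref{l-dies}. This completes the induction. In particular, $N(K_X+S+B)=0$, and Lemma \ref{l-key}(2) gives $N^S(K_X+S+B)=0$.

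\medskip
We now assume these conditions and show that $S$ is normal. Let $L$ be an ample Cartier divisor with $S\not\subseteq\Supp L$, and set $D:=K_X+S+B-L$. As $(X,B)$ is globally quasi-$+$-regular, $N(pD)=0$ by Lemma \ref{l-sep}(2). So $V\colon H(pD)\to H(D)$ is injective by Lemma \ref{l-sat}(3), and the first map in \eqref{e-V} is surjective. By Lemma \ref{l-key}(1), the map $H^{d-1}_\m(X,\cO_X(D))\to H^{d-1}_\m(T,\cO_T(D_T))$ is then zero. Therefore
\[
\delta\colon H^{d-1}_\m(T,\cO_T(D_T))\to H^d_\m(X,\cO_X(D-S))
\]
is injective. Dually, $H^0(X,\cO_X(L))\to H^0(T,\cO_T(L|_T))$ is surjective. Taking $L$ sufficiently ample, we see that $\cO_X\to\nu_*\cO_T$ is surjective, that is, $S=T$.

Finally, $(3)\Rightarrow(5)$ holds because Frobenius is a finite cover. Under the stated vanishing, $(5)\Rightarrow(4)$ is Lemma \ref{l-sep}(4).
\end{proof}

\section{Examples}

In this section, $\kappa$ is an algebraically closed field of characteristic $p>0$.

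\subsection{Ample divisors}
Let $G\in\kappa[t]$ have degree $q$ prime to $p$. Let $\Lambda$ be the set of roots of the derivative $G'$, and put $m_\lambda:=1+\ord_\lambda G'$ for $\lambda\in\Lambda$. Let $0<b<1$ be a rational number such that
\begin{equation}\label{e-num}
\{p^ib\}\le b\ \text{ for all }i\ge0,\qquad b<\frac1p+\frac1q,\qquad a:=\sum_{\lambda\in\Lambda}\rdown{bm_\lambda}>bq.
\end{equation}
Let $X:=\bP(1,p,q)$, with coordinates $x_0,x_1,x_2$, and let $S:=\{x_0=0\}$. Then $X\setminus S$ is the affine plane with coordinates $t=x_1/x_0^p$ and $z=x_2/x_0^q$. Set $g:=z^p-G(t)$. Let $C$ be the closure of the irreducible curve $\{g=0\}$, and set $B:=bC$.

\begin{proposition}\label{p-example}
The pair $(X,S+B)$ is plt, $S$ and $-(K_X+S+B)$ are ample, $(S,B_S)$ is globally quasi-$+$-regular, and $(X,B)$ is locally quasi-$+$-regular. However, $(X,B)$ is not quasi-$F$-split.
\end{proposition}

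\begin{proof}
\textbf{Step 1.} \emph{The positive assertions.}

We have $C\sim pqS$, so $-(K_X+S+B)\equiv(p+q-bpq)S$ is ample. The pair $(X,S)$ is toric and plt. The curve $C$ avoids the singular points of $X$ and meets $S$ transversally in one point. Its singular points lie over $\Lambda$, and over $\lambda$ it is formally given by $z^p=t^{m_\lambda}$, where $p\nmid m_\lambda$ and $m_\lambda\le q$. The log canonical threshold there is $\min\{1,1/p+1/m_\lambda\}>b$. Hence $(X,S+B)$ is plt.

Klt log Fano curves are globally quasi-$+$-regular \cite[Theorem 7.5]{TWY}. Klt surface pairs are locally quasi-$F$-regular \cite[Theorem C]{KTT3}, and hence locally quasi-$+$-regular. This gives the remaining positive assertions.

\medskip\noindent\textbf{Step 2.} \emph{A logarithmic one-form.}

Let $L_\lambda$ be the closure of $\{t=\lambda\}$, so that $\dv(t-\lambda)=L_\lambda-pS$. Let $\mu\colon Y\to X$ be a log resolution of $S+C+\sum_\Lambda L_\lambda$. Let $E$ be the union of the strict transforms of these curves and the exceptional curves. Set
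\[
D:=bC-paS,\qquad h:=\prod_{\lambda\in\Lambda}(t-\lambda)^{\rdown{bm_\lambda}},\qquad\omega:=h^{-1}\,d\log g\ne0.
\]
By \eqref{e-num}, $-D\equiv p(a-bq)S$ is ample, and $\{p^iD\}\le B$ for all $i\geq 0$. We claim that
\begin{equation}\label{e-form}
\omega\in H^0\big(Y,\Omega^1_Y(\log E)(\rdown{\mu^*D})\big).
\end{equation}
For each $\lambda\in\Lambda$ we can also write $\omega=u_\lambda\,d\log(t-\lambda)$, where $u_\lambda:=-(t-\lambda)G'/(gh)$. The forms $d\log g$ and $d\log(t-\lambda)$ are sections of $\Omega^1_Y(\log E)$. From $\dv G'=\sum_\Lambda(m_\lambda-1)L_\lambda-p(q-1)S$ and $\dv g=C-pqS$, we get
\[
\dv(h^{-1})+D\ge b\Big(C-\sum_\Lambda m_\lambda L_\lambda\Big),\qquad
\dv(u_\lambda)+D\ge(1-b)(m_\lambda L_\lambda-C).
\]
Fix a prime divisor on $Y$, and let $v(-)$ be its coefficient in $\mu^*(-)$. If $v(C)\ge\sum_\Lambda m_\lambda v(L_\lambda)$, then the first inequality proves \eqref{e-form} at its generic point. Otherwise $v(C)\le m_\lambda v(L_\lambda)$ for some $\lambda$. This is clear if $v(C)=0$. If $v(C)>0$, then at most one $v(L_\lambda)$ is non-zero, since two of the $L_\lambda$ meet only at $[0:0:1]\notin C$. So the second inequality applies, and \eqref{e-form} is proved.

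\medskip\noindent\textbf{Step 3.} \emph{Comparison of $X$ and $Y$.}

Let $D'=p^iD$ with $i\ge0$. By relative Kawamata-Viehweg vanishing for surfaces \cite[Theorem 10.4]{Kol13}, we have $R^1\mu_*\cO_Y(K_Y-\rdown{\mu^*D'})=0$. Since $(X,\{D'\})$ is klt, we also have $\mu_*\cO_Y(K_Y-\rdown{\mu^*D'})=\cO_X(K_X-\rdown{D'})$. Grothendieck duality gives $R\mu_*\cO_Y(\mu^*D')=\cO_X(D')$. Hence
\[
H^j(Y,W_n\cO_Y(\mu^*D'))=H^j(X,W_n\cO_X(D'))
\]
for all $j$ and $n$. This group is zero for $j=1$, as $X$ is a weighted projective plane.

\medskip\noindent\textbf{Step 4.} \emph{A class killed by Frobenius.}

Let $\mathcal B_n$ be the cokernel of $F\colon W_n\cO_Y(\mu^*D)\to F_*W_n\cO_Y(p\mu^*D)$. By \cite[(5.7.1), Lemma 5.9]{KTT1}, there is an exact sequence
\[
0\to\mathcal B_n\to\mathcal Z_n\to\Omega^1_Y(\log E)(\rdown{\mu^*D})\to0,
\]
where $\mathcal Z_n\subseteq F^n_*\big(\Omega^1_Y(\log E)(\rdown{p^n\mu^*D})\big)$. The surjection is the $n$-th iterate of the Cartier operator, and the injection is Serre's map $(a_i)\mapsto\sum_ia_i^{p^{n-1-i}-1}da_i$. The Cartier operator $\mathcal Z_{n+1}\to\mathcal Z_n$ induces the restriction $\mathcal B_{n+1}\to\mathcal B_n$. So the images of $\omega$ under the connecting maps form an element of $\varprojlim_nH^1(Y,\mathcal B_n)$.

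This element is non-zero. Indeed, $\mu^*D$ has negative degree on an ample curve, so $H^0(Y,\mathcal Z_n)=0$ for $n\gg0$. By Step 3, $H^1(Y,\mathcal B_n)$ is the kernel of $F\colon H_n(D)\to H_n(pD)$. Hence $H(D)$ has non-zero $p$-torsion. By Lemma \ref{l-sep}(4), $(X,B)$ is not quasi-$F$-split.
\end{proof}

\begin{theorem}\label{t-examples}
Pairs as in Proposition \ref{p-example} exist for every $p$. For $p\le5$, there is a projective surface pair with the same properties and with $B=0$.
\end{theorem}

\begin{proof}
The following data satisfy \eqref{e-num}.
\[
\begin{array}{c|c|c|c|c|c}
p&b&G&q&(m_\lambda)&a\\\hline
p\ge3&1/(p-1)&t^{p-1}(t-1)^{p(p-2)}&p^2-p-1&p-1,\ (p-1)^2&p\\
2&2/3&t^3(t-1)^2&5&3,\ 3&4\\
5&1/2&t^3-t&3&2,\ 2&2
\end{array}
\]
In the first row, $\{p^ib\}=b$ and $bq=p-\frac1{p-1}$. Moreover, $\frac1p+\frac1q>\frac1p+\frac1{p(p-1)}=b$. The other two rows are immediate.

For $p=2,3,5$, take the second, first, and third row, respectively. Then $b=1-1/r$ with $r=3,2,2$, and $r$ is prime to $pq$. Let $\rho\colon X'\to X$ be the normalisation of $X$ in $K(X)(g^{1/r})$. It is cyclic of degree $r$, totally ramified along $C$ and $S$, and unramified along all other curves. For $S':=\rho^{-1}(S)_{\rm red}$, we have
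\[
K_{X'}+S'=\rho^*(K_X+S+B),\qquad K_{X'}=\rho^*(K_X+bS+B).
\]
So $(X',S')$ is plt, and $S'$ and $-(K_{X'}+S')$ are ample. The two quasi-$+$-regularity assertions follow as in Step 1 above. Quasi-$F$-splitting is invariant under crepant Galois covers of degree prime to $p$ \cite[Corollary 3.23]{TWY}. So if $X'$ were quasi-$F$-split, then $(X,bS+B)$, and hence $(X,B)$, would be quasi-$F$-split.
\end{proof}

\subsection{The local conditions}
The equivalent conditions of Theorem \ref{t-intro} can fail, by the example of \cite{Yos25} recalled in the introduction. Our last example shows that (5) does not imply them without a depth assumption, even if $X$ is $F$-split.

\begin{example}\label{e-Totaro}
Let $p=2$, and let $\iota$ be the inversion of $\mathbb G_m^3$ over $\kappa$. Let $X$ be the localisation of $\mathbb G_m^3/\iota$ at the image of the identity. This $\Q$-factorial threefold is not Cohen-Macaulay \cite[Theorem 5.1]{Tot19}. It is $F$-split, since the toric splitting commutes with $\iota$.

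Let $S$ be the image of $\mathbb G_m^2\times\{1\}$. The projection $\mathbb G_m^3\to\mathbb G_m^2$ is equivariant, so $S$ is the corresponding localisation of $\mathbb G_m^2/\iota$. This is the rational double point $w^2+uv(w+u+v)=0$, of type $D_4$. Away from the closed point, $X$ and $S$ are regular, so the different is zero. By \cite[Theorem 1.8]{TWY}, $S$ is globally quasi-$+$-regular.

Thus the assumptions of Theorem \ref{t-intro} and condition (5) hold with $B=0$. Condition (3) fails, because $\Q$-Gorenstein quasi-$+$-regular threefolds are Cohen-Macaulay \cite[Theorems D and E]{KTT3}.
\end{example}

\end{document}
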